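# Intuitionistic modal fixed points, à la Simpson: $\Pi^1_2$-completeness and the necessity of sharps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The labelled system $\ell\mathsf{IGL}$ for intuitionistic Gödel-Löb logic was first proved complete using the large cardinal hypothesis that $0^\sharp$ exists. For single formulas this hypothesis has since been removed. We show that it is nonetheless intrinsic to the method. Over ZFC, the existence of $0^\sharp$ is *equivalent* to the completeness of $\ell\mathsf{IGL}$ for recursive sets of assumptions, and to the completeness of the analogous system for the intuitionistic modal $\mu$-calculus $\mu\mathsf{IK}$. Both equivalences concern Heyting-valued relational semantics, and hold with or without cut. In fact there is a single propositional formula, valid provably in ZFC, that has a non-wellfounded proof if and only if $0^\sharp$ exists.

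The same construction settles the decision problem for $\mu\mathsf{IK}$: validity is $\Pi^1_2$-complete, over birelational models as well as Heyting-valued ones. The key observation is that Simpson's $\Box$ and $\Diamond$ together can pass arbitrary truth values along the accessibility relation.

## 1 Introduction

*Intuitionistic modal logic*, as developed by Simpson [Sim94], arises by reading relational semantics in an intuitionistic metatheory. Proof theoretically, one takes a classical labelled system and allows only one formula on the right of a sequent. This recipe gives sound and complete calculi for a wide range of first-order frame conditions.

Das, van der Giessen and Marin [DGM24] extended the recipe beyond first-order conditions by admitting *non-wellfounded* proofs. The outcome was an intuitionistic Gödel-Löb logic $\mathsf{IGL}$ and its system $\ell\mathsf{IGL}$. Their completeness argument extracts a countermodel from a winning strategy in a proof search game. As the game is analytic, they appeal to lightface $\Sigma^1_1$-determinacy, or equivalently to the existence of $0^\sharp$.

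Later work made this appeal look like an artefact. Aguilera and Pacheco [AP25] proved completeness using only open determinacy, and Lyon [Lyo26] did likewise for an intuitionistic Grzegorczyk logic. Moreover $\mathsf{IGL}$ is now known to be finitely axiomatisable and decidable (see [FD26]).

However, termination of the accessibility relation is just one fixed point, $\mu X.\Box X$. The natural test of the method is the full *modal $\mu$-calculus* [Koz83]. Classically this logic is decidable in exponential time [EJ88], and its non-wellfounded proof theory needs only Borel determinacy [NW96]. How complex is its counterpart in Simpson's style, and does the recipe still yield a complete system?

**Contribution.** We answer both questions.

- Validity in $\mu\mathsf{IK}$ is $\Pi^1_2$-complete (Theorem 7.1). So it is undecidable, and no recursive axiomatisation captures it, even with an $\omega$-rule.
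- Its labelled system is complete if and only if $0^\sharp$ exists. The same holds for $\ell\mathsf{IGL}$ itself, once recursive sets of assumptions are allowed (Theorem 7.2).

Completeness here refers to relational structures with truth values in a complete Heyting algebra. This is the appropriate semantics, since for Kripke semantics both completeness statements are false outright (Example 2.4).

We attach to each lightface analytic game $G_T$ a formula $A_T$, and prove in ZFC the implications of Figure 1. Completeness reverses the right-hand arrow, hence also the left-hand one, and that is determinacy. Most proofs are given in the appendices.

$$
\begin{array}{ccc}
\text{I has a winning strategy in } G_T & \xleftarrow{\ \text{Section 6}\ } & A_T \text{ is provable}\\
\big\downarrow & & \big\downarrow{\scriptstyle\ \text{Section 3}}\\
\text{II has no winning strategy in } G_T & \overset{\text{Sections 4, 5}}{\longleftrightarrow} & A_T\text{ is valid}
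\end{array}
$$

*Figure 1. Games and formulas.*

**Other related work.** Pacheco developed game semantics for constructive and intuitionistic $\mu$-calculi [Pac23], and non-wellfounded systems in which the intuitionistic order is itself part of the syntax [Pac26]. Theorem 7.1 applies to his birelational semantics over $\mathsf{IK}$, whereas Theorem 7.2 concerns single-succedent systems. We know of no published undecidability result for this logic, and decidability was left open already for the related temporal logic of persistent frames [BBDF20]. For comparison, classical first-order infinite descent is $\Pi^1_1$-complete [IT26], and non-wellfounded linear logic with fixed points is undecidable [DDS22].

We borrow several standard tools. Ordinal annotations go back to [SE89]. Our numerals come from the Rieger-Nishimura ladder [Nis60], and simulating many variables by finitely many, using additional worlds, is familiar from [Ryb06]. The realisability argument is in the spirit of totality proofs for circular type systems, e.g. [CD23].

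## 2 Preliminaries on intuitionistic modal fixed points

### 2.1 Language and semantics

Formulas are generated from countably many propositional symbols $p$ and variables $X$ by

$$A ::= p \mid X \mid \bot \mid A\land A \mid A\lor A \mid A\to A \mid \Box A \mid \Diamond A \mid \mu X.A \mid \nu X.A,$$

where a bound variable occurs only positively in the body of its binder. We let $\sigma$ range over $\mu,\nu$. Formulas in sequents are closed.

**Definition 2.1 (Structures).** A **structure** consists of a complete Heyting algebra $H$, a nonempty set $D$, a map $R:D\times D\to H$, and an element $V(p)\in H^D$ for each $p$. Formulas receive values $[\![A]\!]\in H^D$, with $[\![p]\!]=V(p)$. Propositional connectives are computed pointwise, $\mu$ and $\nu$ are least and greatest fixed points, and

$$(\Box F)(d)=\bigwedge_{e}\big(R(d,e)\to F(e)\big),\qquad(\Diamond F)(d)=\bigvee_{e}\big(R(d,e)\land F(e)\big).$$

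In a **Kripke structure**, $H$ is the algebra $\mathrm{Up}(W)$ of upsets of a poset $W$.

Recall that a *birelational model* has a partial order $\le$, a relation $R$ and a monotone valuation, subject to:

- (F1) if $b\le b'$ and $bRc$, then $b'Rc'$ for some $c'\ge c$;
- (F2) if $bRc\le c'$, then $b'Rc'$ for some $b'\ge b$.

There $\Diamond$ is evaluated along $R$, $\Box$ along ${\le};R$, and fixed points in the lattice of upsets.

**Proposition 2.2.** *A formula is valid in all birelational models iff it is valid in all Kripke structures.*

A structure is **transitive** if always $R(d,e)\land R(e,e')\le R(d,e')$. It is **terminating** if $\Box F\le F$ implies $F=\top$. For Kripke structures this is the condition of [DGM24]: there are no $w_0\le w_1\le\cdots$ and $d_0,d_1,\dots$ with $w_i\in R(d_i,d_{i+1})$ for all $i$.

We treat two settings in parallel:

- $\mu\mathsf{IK}$ has all formulas and all structures;
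- $\mathsf{IGL}$ has the formulas without fixed points, and the transitive terminating structures.

In either setting, $\Gamma\models A$ means that $\bigwedge_{G\in\Gamma}[\![G]\!](d)\le[\![A]\!](d)$ for all structures and all $d$. We write $\models^{K}$ for the restriction to Kripke structures. A formula $A$ is **valid** if $\varnothing\models A$.

### 2.2 Labelled systems

A **sequent** has the form $\mathbf R,\Delta\Rightarrow z:C$, where $\mathbf R$ is a finite set of atoms $xRy$ and $\Delta$ is a finite list of labelled formulas. Fix a root label $x_0$. A label is *fresh* for a sequent if it differs from $x_0$ and does not occur in the sequent.

A sequent is initial if $\Delta$ contains some $x:\bot$, or if its right-hand side (RHS) is some $x:p$ in $\Delta$. The logical rules are listed below, read bottom-up, for a principal formula labelled $x$. 'Add' means add to the left-hand side, and left rules keep their principal formula.

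| Formula | Left rule | Right rule |
|---|---|---|
| $A_0\land A_1$ | add some $x:A_i$ | two premisses, with RHS $x:A_0$ and $x:A_1$ |
| $A_0\lor A_1$ | two premisses, adding $x:A_0$ and $x:A_1$ | RHS some $x:A_i$ |
| $A\to B$ | first premiss has RHS $x:A$; second adds $x:B$ | add $x:A$; RHS $x:B$ |
| $\Box A$ | add $y:A$, if $xRy\in\mathbf R$ | add $xRy$; RHS $y:A$ ($y$ fresh) |
| $\Diamond A$ | add $xRy$ and $y:A$ ($y$ fresh) | RHS $y:A$, if $xRy\in\mathbf R$ |
| $\sigma X.A$ | add $x:A[\sigma X.A/X]$ | RHS $x:A[\sigma X.A/X]$ |

We also allow left weakening, left contraction and cut, the last with shared contexts. Given assumptions $\Gamma$, the rule $\mathsf{asm}$ adds $x_0:G$ for some $G\in\Gamma$. For $\mathsf{IGL}$, the rule $\mathsf{tr}$ adds $xRz$ when $xRy,yRz\in\mathbf R$.

A **thread** follows a formula occurrence upwards along a tail of an infinite branch, passing infinitely often from a principal formula to a formula that the rule produces from it. It describes a walk in the syntax tree of its first formula, in which variables lead back to their binders. The outermost binder visited infinitely often is **dominant**. By positivity, it is always unfolded on the same side of the sequent.

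**Definition 2.3 (Proofs).** An infinite branch is **progressing** if:

- for $\mu\mathsf{IK}$, it has a thread whose dominant binder is a $\mu$ on the left or a $\nu$ on the right;
- for $\mathsf{IGL}$, its relational atoms contain an infinite path $y_0Ry_1,\ y_1Ry_2,\dots$

An **$\infty$-proof** is a possibly infinite derivation whose leaves are initial and whose infinite branches are progressing. We write $\Gamma\vdash A$ if $\Rightarrow x_0:A$ has an $\infty$-proof from $\Gamma$. The two systems are called $\ell\mu\mathsf{IK}$ and $\ell\mathsf{IGL}$.

Without assumptions, $\ell\mathsf{IGL}$ is the system of [DGM24], with structural steps absorbed into the logical rules and the eliminable thinning rule omitted.

**Example 2.4 (Kripke semantics is too strong).** The formula

$$\nu X.\big((p\lor q)\land(\Diamond q\to q)\land\Diamond X\big)\ \to\ q\lor\nu X.(p\land\Diamond X)$$

holds in all Kripke structures, but is not valid. Similarly, for $\mathsf{IGL}$ let

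$$\Gamma=\{\Diamond q_0\}\cup\{p\lor(p\to\Box(q_n\to\Diamond q_{n+1})) : n\in\mathbb N\}.$$

Then $\Gamma\models^K p\lor\neg p$, but $\Gamma\not\models p\lor\neg p$. By soundness, proved next, neither is derivable. A similar gap is known in intuitionistic temporal logic [BDFK19].

## 3 Soundness and completeness via determinacy

In the **proof search game** for $\Gamma$ and $A$, play starts at $\Rightarrow x_0:A$. Prover chooses a rule instance concluding the current sequent, or passes, and Denier chooses a premiss. Prover wins by reaching an initial sequent, or if the play is infinite and progressing. In the **restricted** game, Prover may not use cut, weakening or contraction.

**Theorem 3.1.** *In either setting, the following are equivalent:*

1. *$\Gamma\not\models A$;*
2. *Denier has a winning strategy in the proof search game;*
3. *Denier has a winning strategy in the restricted game.*

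The implication from (1) to (2) is the usual infinite descent. For (3) to (1) we cannot build Kripke worlds from saturated sequents, since saturation may take infinitely many steps. Instead the plays following Denier's strategy form a topological space, and its open sets are our truth values.

An $\infty$-proof is a winning strategy for Prover. Conversely, a winning strategy in the restricted game becomes a cut-free $\infty$-proof once passes are deleted. (Passing forever loses, as the sets $\mathbf R$ that arise are acyclic.) Hence:

**Corollary 3.2.** *If $\Gamma\vdash A$ then $\Gamma\models A$. If $\Gamma\models A$ and the restricted game is determined, then $A$ has a cut-free $\infty$-proof from $\Gamma$.*

## 4 From analytic games to theories of $\mathsf{IGL}$

A **position** is a binary string of even length, and $\sqsubseteq$ is the prefix order. A **tree** $T$ is a nonempty set of pairs $t=(s_t,z_t)\in 2^{2n}\times\mathbb N^n$, for varying $n$, closed under simultaneous restriction. Its root is $\epsilon$, and $t\lhd t'$ means that $t'$ is a child of $t$ in $T$.

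In the game $G_T$, players I and II alternately choose bits, I first, producing $\zeta\in2^\omega$. Player I wins if $T(\zeta)=\{t\in T:s_t\sqsubset\zeta\}$ has an infinite branch. Every lightface $\Sigma^1_1$ winning condition for I arises, effectively, from a recursive tree.

**Theorem 4.1** (Martin [Mar70], Harrington [Har78]; see [Jec03, Theorem 33.19] and its proof).

1. *For any real $x$, the games $G_T$ with $T$ recursive in $x$ are all determined iff $x^\sharp$ exists. In that case all $\Sigma^1_1(x)$ games on $\mathbb N$ are determined.*
2. *There is a recursive tree $T_0$ for which ZFC proves that II has no winning strategy in $G_{T_0}$, and that $0^\sharp$ exists if I has one.*

In the second game, up to routine coding, II must play a countable ordinal $\alpha$ and I an end-extension of $L_\alpha$.

For each position $s$ take symbols $p_s$ ('$s$ has been reached') and $a_s$ ('I wins from $s$'). The **clauses** are the formulas

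$$K_{s,i}:=\big((p_{si0}\to a_{si0})\land(p_{si1}\to a_{si1})\big)\to a_s\qquad(i\in\{0,1\}).$$

To prove $a_s$ using $K_{s,i}$, Prover must give up the RHS $a_s$. So the single-succedent restriction makes the choice of $i$ irrevocable, like a move in a game.

**Lemma 4.2 (Strategy lemma).** *Give the symbols $p_s,a_s$ values in a complete Heyting algebra $H$, and let $r\in H$ lie below every $a_s$. Let $c:T\to H$ be the least solution of*

$$c(t)=r\lor\bigwedge_{t\lhd t'}\big(p_{s_{t'}}\to c(t')\big).$$

*If $c(\epsilon)\land\bigwedge_{s,i}K_{s,i}\not\le a_\varnothing$, then II has a winning strategy in $G_T$.*

Conversely, let $\tau$ be a strategy for II, and let $S_\tau$ be the poset of positions consistent with it. Interpret the symbols in $\mathrm{Up}(S_\tau)$ by

$$p_s^\tau=\{s'\in S_\tau: s\sqsubseteq s'\},\qquad a_s^\tau=\{s'\in S_\tau: s\notin S_\tau\text{ or }s'\not\sqsubseteq s\}.$$

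Then $a_\varnothing$ fails at the root, while all clauses hold everywhere. Indeed, suppose that $a_s$ fails at $s'$ and that $\tau$ answers $si$ by $j$. Then $sij$ extends $s'$, satisfies $p_{sij}$ and refutes $a_{sij}$.

It remains to express the winning condition. Using further symbols $l_t$, put

$$\Gamma_T:=\{K_{s,i}\}_{s,i}\ \cup\ \{\Diamond l_\epsilon\}\ \cup\ \{p_{s_{t'}}\to\Box(l_t\to\Diamond l_{t'}):t\lhd t'\}.$$

This set is recursive in $T$.

**Proposition 4.3.** *For $\mathsf{IGL}$, each of $\Gamma_T\models a_\varnothing$ and $\Gamma_T\models^K a_\varnothing$ holds iff II has no winning strategy in $G_T$.*

## 5 From theories to single formulas

For recursive $T$ we now replace $\Gamma_T$ by one formula of $\mu\mathsf{IK}$. It runs a program that enumerates the clauses and explores $T$, storing numbers as truth values.

### 5.1 Programs

A **state** is a tuple $\vec n=(n_1,\dots,n_k)\in\mathbb N^k$, and we set $n_0=0$. **Programs** are built by composition, choice and iteration from

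$$n_i:=n_j,\qquad n_i:=n_j+1,\qquad n_i=n_j\,?$$

where $n_0$ is never assigned to. A program $\mathsf P$ denotes a relation on states, as in dynamic logic. For a set $Z$ of states, $[\mathsf P]Z$ is the set of states all of whose $\mathsf P$-successors lie in $Z$.

Programs can guess a number, by $n_i:=n_0;(n_i:=n_i+1)^*$. They can therefore decrement a nonzero register, by guessing and checking its predecessor. Since flowcharts can be written as regular expressions, they simulate counter machines [Min67]. Using scratch registers, they thus define every recursively enumerable relation.

Enumerate the symbols $p_s,a_s$ effectively as $b_0,b_1,\dots$, with $b_0=a_\varnothing$. Identify the pairs $(s,z)$ with natural numbers, with $\epsilon=0$. From an index for $T$ we obtain two programs:

- $\mathsf{game}$ outputs, from any state, exactly those $(n_1,\dots,n_5)$ for which $((b_{n_1}\to b_{n_2})\land(b_{n_3}\to b_{n_4}))\to b_{n_5}$ is a clause;
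- $\mathsf{child}$ outputs, from any state with $n_1=t$, exactly those $(n_1,n_2)=(t',n)$ with $t\lhd t'$ and $b_n=p_{s_{t'}}$.

### 5.2 Truth values as registers

Let $Q$ consist of the symbols $r$, $m$ and $f_{i,j}$, for $0\le i\le k$ and $0\le j\le2$. Each $q\in Q$ has a copy $q'$. Given elements $r,m,f_0,f_1,f_2$ of a Heyting algebra, define

$$f_{n+3}:=f_{n+2}\to(f_n\lor f_{n+1}).\tag{1}$$

A state $\vec n$ then determines a value $q^{\vec n}$ for each $q\in Q$: the symbols $r,m$ get the values $r,m$, and $f_{i,j}$ gets $f_{n_i+j}$.

The following formula says that, at every successor, $q'$ has the present value of $q$:

$$\mathrm{Pass}:=\bigwedge_{q\in Q}\big((q\to\Box q')\land(\Diamond q'\to q)\big).$$

For an assignment $\mathsf P$ to $n_i$, let $\mathrm{Upd}_{\mathsf P}:=\bigwedge_{q\in Q}(q\leftrightarrow\theta_q)$. Here $\theta_q=q'$, except that $f_{i,0},f_{i,1},f_{i,2}$ respectively receive:

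- $f'_{j,0},\ f'_{j,1},\ f'_{j,2}$, if $\mathsf P$ is $n_i:=n_j$;
- $f'_{j,1},\ f'_{j,2},\ f'_{j,2}\to(f'_{j,0}\lor f'_{j,1})$, if $\mathsf P$ is $n_i:=n_j+1$.

Programs now become modalities:

$$
\begin{aligned}
[\mathsf P]A&:=\mathrm{Pass}\land\Diamond(\mathrm{Upd}_{\mathsf P}\land A)\quad\text{for assignments }\mathsf P,\\
[n_i=n_j?]A&:=(f_{i,0}\leftrightarrow f_{j,0})\to A,\\
[\mathsf P;\mathsf P']A&:=[\mathsf P][\mathsf P']A,\\
[\mathsf P\cup\mathsf P']A&:=[\mathsf P]A\land[\mathsf P']A,\\
[\mathsf P^*]A&:=\nu Y.(A\land[\mathsf P]Y)\quad(Y\text{ fresh}).
\end{aligned}
$$

In any structure we also regard $[\mathsf P]$ as a monotone operator on $H^D$.

**Definition 5.1.** Let $A_T:=(\mathrm{Init}\land[\mathsf{game}]K\land M)\to B_0$, where

$$
\begin{aligned}
B_i&:=r\lor\big(f_{i,2}\to((f_{i,0}\lor f_{i,1})\lor m)\big),\\
\mathrm{Init}&:=\textstyle\bigwedge_{i,j}(f_{i,j}\leftrightarrow f_{0,j}),\\
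K&:=((B_1\to B_2)\land(B_3\to B_4))\to B_5,\\
M&:=\mu X.\big(r\lor[\mathsf{child}](B_2\to X)\big).
\end{aligned}
$$

The formula $B_i$ plays the role of the symbol $b_{n_i}$, and $M$ that of the function $c$ in Lemma 4.2.

**Proposition 5.2.** *If II has no winning strategy in $G_T$, then $A_T$ is valid.*

### 5.3 A frame that stores infinitely many truth values

For the converse we need the $f_n$ to be distinct, and we need to choose the values of all the $b_n$ freely.

The **ladder** $\Lambda$ is the poset with a least point $o$ and further points $z_i,z'_i$ for $i\in\mathbb N$. We have $z_i<z_j$ iff $j\le i-2$. The points strictly above $z'_n$ are those $\ge z_{n+3}$, and only $o$ is strictly below it.

Put $F_n:=\{w: w\not\le z_n\}$. These upsets are pairwise distinct. Since $z_i\notin F_n$ iff $i=n$ or $i\ge n+2$, we have

$$F_{n+2}\setminus(F_n\cup F_{n+1})=\{z_{n+3},z'_n\}.\tag{2}$$

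Hence the $F_n$ satisfy (1). Suppose that $r$ fails only at $o$ and that $m$ holds at every $z_i$. By (2), $B_i$ holds at $o$ just when $m$ holds at $z'_{n_i}$. So $z'_n$ serves as a memory cell for $b_n$.

The **state frame** has as points the pairs $(\vec n,\vec n')$ of states, thought of as current and previous. The successors of $(\vec n,\vec n')$ are all pairs $(\vec n'',\vec n)$. At $(\vec n,\vec n')$ we give $q$ the value $q^{\vec n}$, and $q'$ the value $q^{\vec n'}$. Combining this frame with $S_\tau\times\Lambda$ yields:

**Proposition 5.3.** *If II has a winning strategy in $G_T$, then $A_T$ fails in a Kripke structure.*

## 6 From proofs to strategies via realisability

A proof of $A_T$ may cut on arbitrary formulas, so we cannot read a strategy off its branches. Instead we interpret the proof as a program.

Let $U=\mathcal P(\mathbb N)$ be the graph model [Sco76]. It has Scott-continuous pairing $\langle-,-\rangle$, projections $\mathrm{pr}_0,\mathrm{pr}_1$, application and abstraction, with $(\lambda v.f(v))\cdot u=f(u)$ for continuous $f$. We code elements of countable sets by numbers, and numbers by singletons. Any family $(u_i)$ indexed by such a set extends to the continuous map $v\mapsto\bigcup_{i\in v}u_i$, so we may write $\lambda i.u_i$.

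**Definition 6.1.** A **realisability structure** consists of a countable poset $W$, a countable set $D$, a relation $R\subseteq D\times D$, and sets $\|p\|(w,d)\subseteq U$ increasing in $w$. We say that $u$ **realises** $A$ at $(w,d)$ if $u\in\|A\|(w,d)$, where:

- $\bot$ has no realisers;
- the realisers of $A\land B$ are the pairs of realisers of $A$ and of $B$;
- those of $A_0\lor A_1$ are the $\langle i,u\rangle$ with $u$ realising $A_i$;
- $u$ realises $A\to B$ if $u\cdot w'\cdot v\in\|B\|(w',d)$ whenever $w'\ge w$ and $v\in\|A\|(w',d)$;
- $u$ realises $\Box A$ if $u\cdot e\in\|A\|(w,e)$ whenever $dRe$;
- the realisers of $\Diamond A$ are the $\langle e,u\rangle$ with $dRe$ and $u\in\|A\|(w,e)$.

Fixed points are taken under pointwise inclusion, among the maps $W\times D\to\mathcal P(U)$ that increase in $w$. For $\mathsf{IGL}$ we require $R$ to be transitive and without infinite paths.

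What matters is that the realiser obtained from a proof depends neither on $R$ nor on the atoms.

**Proposition 6.2 (Uniform realisers).** *Suppose $\Gamma\vdash A$. Fix $W$, $D$, a point $(w_0,d_0)$ and elements $g_G\in U$ for $G\in\Gamma$. There is a single $u\in U$ that realises $A$ at $(w_0,d_0)$ in every realisability structure on $W,D$ in which each $g_G$ realises $G$ at $(w_0,d_0)$.*

We view an element of $U$ as a set of binary strings, the recommended moves. Say that $u$ **rejects** a play $\zeta$ **from** $s$ if there are a position $s'$ and a bit $i$ such that

$$s\sqsubseteq s'\sqsubset\zeta,\qquad u\cap\{s'0,s'1\}=\{s'i\},\qquad s'i\not\sqsubset\zeta.$$

Each $\zeta$ gives sets of realisers for our symbols:

- if $s\sqsubset\zeta$, then $p_s^\zeta=U$ and $a_s^\zeta=\{u:u\text{ rejects }\zeta\text{ from }s\}$;
- otherwise $p_s^\zeta=\varnothing$ and $a_s^\zeta=U$.

As $\zeta$ ranges over the plays *lost* by I, both $\Gamma_T$ and the antecedent of $A_T$ turn out to have realisers independent of $\zeta$. A proof therefore supplies one $u$ that rejects all these plays, and following its recommendations wins the game.

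**Theorem 6.3.** *If $\Gamma_T\vdash a_\varnothing$ in $\ell\mathsf{IGL}$, or if $T$ is recursive and $\vdash A_T$ in $\ell\mu\mathsf{IK}$, then I has a winning strategy in $G_T$.*

## 7 Complexity of validity and strength of completeness

**Theorem 7.1.** *The set of valid formulas of $\mu\mathsf{IK}$ is $\Pi^1_2$-complete. So is the set of formulas valid in all birelational models.*

*Proof.* A $\Pi^1_2$ set has the form $\{n:\forall x\in2^\omega\ \varphi(n,x)\}$ with $\varphi$ in $\Sigma^1_1$. Compute a tree $T_n$ such that I wins a play of $G_{T_n}$ iff the sequence $x$ of II's moves satisfies $\varphi(n,x)$. Then $n$ is in the set iff II has no winning strategy. By Propositions 2.2, 5.2 and 5.3, the map $n\mapsto A_{T_n}$ is a reduction to both sets of formulas.

By Theorem 3.1, $A$ is valid iff every strategy for Denier admits a play won by Prover. Progress is $\Sigma^1_1$, so this condition is $\Pi^1_2$.

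Evaluation in a Kripke structure is absolute for transitive models of a large enough finite fragment of ZFC. This follows by induction on formulas, since the approximants of a fixed point are absolute and stabilise at an ordinal of the model. By reflection and Löwenheim-Skolem, $A$ has a Kripke countermodel iff some countable transitive model of the fragment believes that it does. This condition is $\Sigma^1_2$. ∎

**Theorem 7.2.** *Over ZFC, the following are equivalent:*

1. *$0^\sharp$ exists.*
2. *Every valid formula of $\mu\mathsf{IK}$ has an $\infty$-proof in $\ell\mu\mathsf{IK}$.*
3. *For $\mathsf{IGL}$, if $\Gamma$ is recursive and $\Gamma\models A$, then $\Gamma\vdash A$ in $\ell\mathsf{IGL}$.*
4. *The formula $A_{T_0}$ has an $\infty$-proof in $\ell\mu\mathsf{IK}$.*

*The equivalence also holds with proofs required to be cut-free.*

*Proof.* For recursive $\Gamma$, the restricted game is a game on $\mathbb N$ with a lightface $\Sigma^1_1$ winning condition for Prover. So (1) gives the cut-free forms of (2) and (3), by Theorem 4.1 and Corollary 3.2.

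Player II has no winning strategy in $G_{T_0}$. Hence $A_{T_0}$ is valid and $\Gamma_{T_0}\models a_\varnothing$, by Propositions 5.2 and 4.3. In particular (2) implies (4). By Theorem 6.3, each of (3) and (4) gives I a winning strategy in $G_{T_0}$, and so implies (1). ∎

**Corollary 7.3.** *ZFC proves that $A_{T_0}$ is valid and has no constructible $\infty$-proof. In particular it has no cyclic or recursive one.*

*Proof.* Being an $\infty$-proof is a $\Pi^1_2$ property of a real. By Shoenfield absoluteness, a constructible $\infty$-proof would be one in $L$. Then Theorem 7.2, applied in $L$, would give $L\models$ '$0^\sharp$ exists', which is impossible. ∎

Our arguments for $\mathsf{IGL}$ apply to arbitrary trees and sets of assumptions. Relativising the proof of Theorem 7.2 therefore gives:

**Corollary 7.4.** *$\ell\mathsf{IGL}$ is complete for arbitrary sets of assumptions iff every real has a sharp.*

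## 8 Conclusions

The completeness method of [DGM24] extends from termination to all positive fixed points, and its set-theoretic hypothesis is exactly what is needed there. The elimination of sharps in [AP25] is special to finite sets of $\mathsf{IGL}$ formulas. It extends neither to recursive theories nor to single formulas of $\mu\mathsf{IK}$.

Two questions remain. The formulas $A_T$ use only strictly positive fixed points, with one alternation of $\mu$ and $\nu$. We do not know the strength of completeness for the alternation-free fragment. Also, Corollary 3.2 and Theorem 7.2 show that cut is admissible in $\ell\mu\mathsf{IK}$ if $0^\sharp$ exists. We expect a syntactic proof of this in ZFC, but have not given one.

## References

- [AP25] J. P. Aguilera, L. Pacheco. Intuitionistic Gödel-Löb without sharps. *ACM Trans. Comput. Log.* 26(4), 2025.
- [BBDF20] P. Balbiani, J. Boudou, M. Diéguez, D. Fernández-Duque. Intuitionistic linear temporal logics. *ACM Trans. Comput. Log.* 21(2), 2020.
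- [BDFK19] J. Boudou, M. Diéguez, D. Fernández-Duque, P. Kremer. Exploring the jungle of intuitionistic temporal logics. arXiv:1912.12895.
- [CD23] G. Curzi, A. Das. Computational expressivity of (circular) proofs with fixed points. *LICS*, 2023.
- [DDS22] A. Das, A. De, A. Saurin. Decision problems for linear logic with least and greatest fixed points. *FSCD*, 2022.
- [DGM24] A. Das, I. van der Giessen, S. Marin. Intuitionistic Gödel-Löb logic, à la Simpson: labelled systems and birelational semantics. *CSL*, 2024. arXiv:2309.00532.
- [EJ88] E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *FOCS*, 1988.
- [FD26] D. Fernández-Duque. Fine selection for intuitionistic modal logic: IK4 and IGL. arXiv:2609.27078.
- [Har78] L. Harrington. Analytic determinacy and $0^\sharp$. *J. Symb. Log.* 43(4), 1978.
- [IT26] S. Ito, M. Tatsuta. Truth predicate of inductive definitions and logical complexity of infinite-descent proofs. arXiv:2603.04015.
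- [Jec03] T. Jech. *Set Theory*, third edition. Springer, 2003.
- [Koz83] D. Kozen. Results on the propositional $\mu$-calculus. *Theor. Comput. Sci.* 27, 1983.
- [Lyo26] T. S. Lyon. Unraveling loops, recognizing cycles: cyclic nested sequents for (intuitionistic) Grzegorczyk logic. arXiv:2612.11111.
- [Mar70] D. A. Martin. Measurable cardinals and analytic games. *Fund. Math.* 66, 1970.
- [Min67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- [Nis60] I. Nishimura. On formulas of one variable in intuitionistic propositional calculus. *J. Symb. Log.* 25, 1960.
- [NW96] D. Niwiński, I. Walukiewicz. Games for the $\mu$-calculus. *Theor. Comput. Sci.* 163, 1996.
- [Pac23] L. Pacheco. Game semantics for the constructive $\mu$-calculus. arXiv:2308.16697.
- [Pac26] L. Pacheco. The constructive $\mu$-calculus: game semantics and non-wellfounded proof systems. arXiv:2604.23273.
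- [Ryb06] M. Rybakov. Complexity of intuitionistic and Visser's basic and formal logics in finitely many variables. *Advances in Modal Logic* 6, 2006.
- [Sco76] D. Scott. Data types as lattices. *SIAM J. Comput.* 5, 1976.
- [SE89] R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Inf. Comput.* 81, 1989.
- [Sim94] A. Simpson. *The Proof Theory and Semantics of Intuitionistic Modal Logic*. PhD thesis, University of Edinburgh, 1994.

## A Appendix for Section 2

*Proof of Proposition 2.2.* A Kripke structure is a birelational model on $W\times D$: put $(w,d)\le(w',d)$ if $w\le w'$, and $(w,d)R(w,e)$ if $w\in R(d,e)$. This gives one direction.

For the other, let $B$ be a birelational model, and let $D$ be the set of finite sequences over $\mathbb N\times B$. A *prechart* is a map $h$ to $B$ from a nonempty prefix-closed subset of $D$ mentioning only finitely many numbers, such that $h(d)\,R\,h(di)$ whenever $di\in\mathrm{dom}\,h$. It is a *chart* if every $R$-successor of each $h(d)$ is some $h(di)$. Every prechart extends to a chart: take an unused number $k$ and add $d(k,b_1)\cdots(k,b_n)\mapsto b_n$ for all paths $h(d)Rb_1R\cdots Rb_n$.

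Order charts by $h\le h'$ iff $\mathrm{dom}\,h\subseteq\mathrm{dom}\,h'$ and $h(d)\le h'(d)$ on $\mathrm{dom}\,h$. Put $R(d,di)=\{h:di\in\mathrm{dom}\,h\}$, with $R$ empty elsewhere. Let $V(p)(d)$ be the set of charts $h$ such that $h(d)$ is defined and satisfies $p$. This is a Kripke structure, in which the pairs $(h,d)$ with $d\in\mathrm{dom}\,h$ are closed under both relations.

On these pairs, $(h,d)\mapsto h(d)$ is a surjective bounded morphism for both relations. The only nontrivial condition is lifting some $b\ge h(d)$. Assign $b$ to $d$, use (F2) along the path to the root and (F1) along all other edges, and extend the resulting prechart to a chart.

Inverse images under bounded morphisms commute with the connectives and with all unions and intersections. They therefore commute with fixed points, by induction on approximants. So any formula refuted in $B$ is refuted in this Kripke structure. ∎

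*Details for Example 2.4.* If the antecedent of the first formula holds at a Kripke world, then at that world there is an infinite path along which $p\lor q$ and $\Diamond q\to q$ hold. If $q$ fails at the start, it fails throughout, so $p$ holds throughout.

For a countermodel, take the open sets of $\mathbb R$ and the successor relation on $\mathbb N$. Let $q$ be constantly $\mathbb R\setminus\{0\}$, and let $V(p)(n)=(-\frac1{n+1},\frac1{n+1})$. The antecedent has value $\mathbb R$ and the consequent $\mathbb R\setminus\{0\}$.

For the second claim, suppose that $\Gamma$ holds at a Kripke world where $p$ fails. At any later world satisfying $p$, transitivity yields an infinite path. Hence $\neg p$ holds.

For a countermodel, again take the open sets of $\mathbb R$, with $D=\{-1,0,1,\dots\}$. Let $h_0=\mathbb R$ and $h_n=(-\frac1n,\frac1n)\setminus\{0\}$ for $n\ge1$. Put $R(d,n)=h_n$ for $d<n$, and $\varnothing$ otherwise. Let $p$ be constantly $\mathbb R\setminus\{0\}$, and let $q_n$ be true at $n$ only. At $-1$, every member of $\Gamma$ has value $\mathbb R$, while $p\lor\neg p$ does not.

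The structure is transitive. For termination, suppose $\Box F\le F$. The set $\{x:|x|>1/N\}$ misses $h_n$ for $n\ge N$, so by downward induction it lies in every $F(d)$. Thus $h_n\subseteq F(n)$ for $n\ge1$. This gives $F(d)=\mathbb R$ for $d\ge0$, and then for $d=-1$. ∎

## B Appendix for Section 3

We annotate closed fixed point subformulas by ordinals or by $\infty$, which exceeds all ordinals. Annotation $\infty$ denotes the fixed point itself. With $\beta$ ranging over ordinals, we have

$$[\![\mu^\alpha X.B]\!]=\bigvee_{\beta<\alpha}[\![B[\mu^\beta X.B/X]]\!],\qquad[\![\nu^\alpha X.B]\!]=\bigwedge_{\beta<\alpha}[\![B[\nu^\beta X.B/X]]\!].\tag{3}$$

For ordinals $\alpha$ this is the definition, and for $\alpha=\infty$ it is the usual approximation theorem.

A binder in a sequent has *left polarity* if it occurs positively on the left or negatively on the right, and *right polarity* otherwise. All rules preserve polarity, since bound variables are positive.

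**Lemma B.1 (Descent).** *Annotate a thread so that annotations are inherited, except that $\sigma^\alpha X.B$ unfolds to $B[\sigma^\beta X.B/X]$ for some $\beta\le\alpha$. Then $\beta<\alpha$ at only finitely many unfoldings of the dominant binder.*

*Proof.* Eventually the walk stays in the subtree of the dominant binder, and returns to that binder only through its variable. From then on, each visit carries the annotation $\beta$ chosen at the previous visit. These annotations form a non-increasing sequence. ∎

*Proof of Theorem 3.1.* Clearly (2) implies (3).

**(1) implies (2).** Fix a structure and a point $d_0$ witnessing $\Gamma\not\models A$. Denier maintains a map $\iota$ from labels to $D$ with $\iota x_0=d_0$, an element $u\in H$, and an annotation of the current sequent $\mathbf R,\Delta\Rightarrow z:C$, such that:

- $u$ lies below the values of the assumptions at $d_0$, and of all members of $\mathbf R$ and $\Delta$ under $\iota$;
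- $u\not\le[\![C]\!](\iota z)$;
- only $\mu$-binders of left polarity and $\nu$-binders of right polarity carry ordinals.

Such a sequent is not initial. Denier preserves the invariant as follows.

- For cut on $x:B$, and the left rule for $x:B\to B'$, he takes the premiss with RHS $x:B$ if $u\not\le[\![B]\!](\iota x)$, and the other premiss otherwise.
- For $\lor$, $\Diamond$ and $\mu$ on the left, the principal formula has a value $\bigvee_jh_j$. By distributivity, some $u\land h_j$ is not below the RHS. He passes to this element, choosing accordingly the disjunct, the value of the fresh label, or a smaller ordinal.
- For $\land$ and $\nu$ on the right, he chooses a conjunct or a smaller ordinal whose value is not above $u$.
- For $z:B\to B'$ on the right, he replaces $u$ by $u\land[\![B]\!](\iota z)$.
- For $z:\Box B$ on the right, he chooses $e$ with $u\land R(\iota z,e)\not\le[\![B]\!](e)$. He passes to this meet and maps the fresh label to $e$.
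- All other rules need no change.

For $\mu\mathsf{IK}$, every unfolding of $\mu$ on the left or $\nu$ on the right lowers its annotation. By Lemma B.1 no play is progressing.

For $\mathsf{IGL}$, let $\rho_\beta=\Box\bigvee_{\gamma<\beta}\rho_\gamma$. This increasing sequence stabilises at a fixed point of $\Box$, which is $\top$ by termination. After each move, Denier also treats each label $y$ of $\mathbf R$ in turn. He replaces $u$ by $u\land\rho_\beta(\iota y)$, for the least $\beta$ such that this is not below the RHS.

Since $u$ only decreases, the ordinals chosen for $y$ never increase, so they stabilise at some $\beta(y)$. If $yRy'$ occurs in the play, then eventually

$$u\le\rho_{\beta(y)}(\iota y)\land R(\iota y,\iota y')\le\bigvee_{\gamma<\beta(y)}\rho_\gamma(\iota y').$$

By distributivity $\beta(y')<\beta(y)$. So the play has no infinite path.

**(3) implies (1).** Fix a winning strategy for Denier in the restricted game. A *node* is a finite play following it, ending at a sequent. Left-hand sides only grow, and no node ends at an initial sequent.

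*The space.* A *task* is a use of a left logical rule on a given occurrence (with a given conjunct for $\land$, and a given label for $\Box$), or a use of $\mathsf{asm}$ or $\mathsf{tr}$. Once available, a task remains so. Denier's answer to a task is *quiet* unless he picks the first premiss of the left rule for $\to$. Quiet answers preserve the RHS.

An infinite play $\xi$ following the strategy *attends* to a task at a node $n$ of $\xi$ if either Denier's answer to that task at $n$ would not be quiet, or $\xi$ performs the task at $n$. Call $\xi$ *fair* if it attends infinitely often to each task that becomes available.

Every node extends to a fair play using only passes and quietly answered tasks. Indeed, schedule each task infinitely often, perform it when the answer is quiet, and pass otherwise. We call this a *quiet continuation*.

Let $\Xi$ be the set of fair plays, with basic open sets $[n]=\{\xi:\xi\text{ extends }n\}$. Let $H$ be its algebra of open sets, and $D$ the set of labels. Let $R(x,y)$ be the set of plays in which $xRy$ appears, and $V(p)(x)$ the set of those in which $x:p$ appears on the left.

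For $\mathsf{IGL}$, this structure is transitive by fairness. Suppose that $\Box F\le F$ and $[n]\not\subseteq F(x)$. Then for some $y$ there is $\xi\in([n]\cap R(x,y))\setminus F(y)$. Any late enough node $n'$ of $\xi$ contains $xRy$ and has $[n']\not\subseteq F(y)$. Iterating gives a progressing play following the strategy, which is impossible. So the structure is terminating.

*Violations.* A *violation* is a node $n$ together with an annotated occurrence $x:B$ in its last sequent, such that either

- the occurrence is on the left and $[n]\not\subseteq[\![B]\!](x)$, or
- it is on the right and $[n]\subseteq[\![B]\!](x)$.

This time only $\nu$-binders of left polarity and $\mu$-binders of right polarity may carry ordinals. We claim that each violation leads to another, at a later node, by applying a rule to the violating occurrence.

First consider left violations. Pick $\xi\in[n]\setminus[\![B]\!](x)$.

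- $B$ is not a propositional symbol, by the definition of $V$. It is not $\bot$, as no node is initial.
- If $B$ is a conjunction, $\xi$ misses the value of a conjunct. If it is a disjunction, $\xi$ misses both disjuncts. If it is $\Diamond B'$, then $\xi$ misses $[\![B']\!](y)$ whenever $xRy$ appears in $\xi$. If it is a $\mu$-formula, $\xi$ misses its unfolding. In each case, follow $\xi$ until it performs the relevant task.
- If $B=\Box B'$, choose instead $y$ and $\xi\in([n]\cap R(x,y))\setminus[\![B']\!](y)$, and proceed likewise.
- If $B=\nu^\alpha X.B'$, then by (3) there are $\beta<\alpha$ and $\xi\in[n]$ missing the value of $B'[\nu^\beta X.B'/X]$. Proceed likewise.
- If $B=B_0\to B_1$, choose $\xi\in([n]\cap[\![B_0]\!](x))\setminus[\![B_1]\!](x)$. Take a node $n'$ beyond $n$ at which $\xi$ attends to this task, late enough that $[n']\subseteq[\![B_0]\!](x)$. Perform the task there. A quiet answer stays on $\xi$ and gives a left violation by $B_1$. The other answer gives a right violation by $B_0$.

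Now consider right violations. Let $\xi$ be a quiet continuation of $n$, so $\xi\in[\![B]\!](x)$.

- $B$ is not $\bot$. It is not a propositional symbol either, since $\xi$ would then reach an initial sequent.
- If $B$ is a conjunction, a $\Box$-formula or a $\nu$-formula, apply its rule at $n$. Any answer gives a right violation.
- If $B=B_0\to B_1$, apply its rule at $n$, reaching $n'$. If $[n']\not\subseteq[\![B_0]\!](x)$ we have a left violation. Otherwise $B_1$ gives a right violation.
- If $B$ is a disjunction, a $\Diamond$-formula or a $\mu$-formula, its value is a union of open sets. Some late enough node $n'$ of $\xi$ has $[n']$ inside one of them. For $\Diamond$ we also take $n'$ late enough to contain the required atom $xRy$. Apply the corresponding rule at $n'$, lowering the annotation in the case of $\mu$.

This proves the claim. A violation would thus generate an infinite play following the strategy, with an annotated thread. For $\mathsf{IGL}$ there are no threads. For $\mu\mathsf{IK}$, Lemma B.1 shows that the dominant binder is neither a left $\nu$ nor a right $\mu$, so the play is progressing. Either way we have a contradiction, and there are no violations.

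At the root this says that $[\![A]\!](x_0)\ne\Xi$. For $G\in\Gamma$, each fair play passes through a node with $x_0:G$ on the left, so $[\![G]\!](x_0)=\Xi$. Hence $\Gamma\not\models A$. ∎

## C Appendix for Section 4

*Proof of Lemma 4.2.* Define

$$c_\beta(t)=\bigwedge_{t\lhd t'}\Big(p_{s_{t'}}\to\big(r\lor\bigvee_{\gamma<\beta}c_\gamma(t')\big)\Big).$$

These increase and stabilise, so $r\lor\bigvee_\beta c_\beta$ solves the equation for $c$ and lies above $c$. Since $r\le a_s$, distributivity gives:

$(*)$ If $u\not\le a_s$ and $u\le r\lor\bigvee_{\gamma\in I}c_\gamma(t)$, then $u\land c_\gamma(t)\not\le a_s$ for some $\gamma\in I$.

At each position $s$, player II keeps an element $u\not\le a_s$ and ordinal ranks $\beta(t)$ on a finite subtree of $T$, decreasing from parent to child. The element $u$ lies below all clauses, below $p_{s'}$ for all nonempty positions $s'\sqsubseteq s$, and below $c_{\beta(t)}(t)$ for all ranked $t$. The hypothesis and $(*)$ provide such data at the start, with only the root ranked.

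Suppose that I plays $i$. As $u\le K_{s,i}$, there is $j$ with $u\not\le p_{sij}\to a_{sij}$. Player II answers $j$ and replaces $u$ by $u\land p_{sij}$, which is not below $a_{sij}$.

Next, consider the unranked nodes $t'$ with $s_{t'}\sqsubseteq sij$ whose parent $t$ is ranked. If there are any, II takes the first in a fixed enumeration of $T$. Then $u\le r\lor\bigvee_{\gamma<\beta(t)}c_\gamma(t')$, so $(*)$ lets II shrink $u$ and give $t'$ a rank below $\beta(t)$.

Along a play $\zeta$, each node of $T(\zeta)$ is eventually ranked, by induction on its length. Hence $T(\zeta)$ has no infinite branch. ∎

*Proof of Proposition 4.3.* Suppose that $u=\bigwedge_{G\in\Gamma_T}[\![G]\!](d_0)$ is not below $[\![a_\varnothing]\!](d_0)$, in a transitive terminating structure. Give $p_s,a_s$ their values at $d_0$, and take $c$ as in Lemma 4.2 with $r=\bot$. Put

$$E_t(d)=u\land R(d_0,d)\land V(l_t)(d),\qquad F(d)=\bigwedge_t\big(E_t(d)\to c(t)\big).$$

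For $t\lhd t'$, the assumptions and transitivity give $E_t(d)\land p_{s_{t'}}\le(\Diamond E_{t'})(d)$. Hence $(\Box F)(d)\land E_t(d)\land p_{s_{t'}}\le c(t')$, and so $(\Box F)(d)\land E_t(d)\le c(t)$. Thus $\Box F\le F$, and $F=\top$.

The assumption $\Diamond l_\epsilon$ now gives $u\le\bigvee_dE_\epsilon(d)\le c(\epsilon)$. By Lemma 4.2, II has a winning strategy.

Conversely let $\tau$ be winning for II. Take $H=\mathrm{Up}(S_\tau)$ and $D=T\cup\{*\}$. Put $R(d,t)=p^\tau_{s_t}$ if $d$ is $*$ or a proper ancestor of $t$, and let $R$ be empty elsewhere. Give $p_s,a_s$ the constant values $p_s^\tau,a_s^\tau$, and let $l_t$ be true at $t$ only.

This Kripke structure is transitive. It is terminating, since an infinite path would yield an infinite branch of $T(\zeta)$ for a play $\zeta$ following $\tau$. At $*$, all of $\Gamma_T$ has value $\top$, and $a_\varnothing$ does not. ∎

## D Appendix for Section 5

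*Proof of Proposition 5.2.* Fix a structure and a point $d_0$. Let $r,m,f_0,f_1,f_2\in H$ be the values of $r,m,f_{0,0},f_{0,1},f_{0,2}$ at $d_0$, and define $f_n$ by (1). Give the symbol $b_n$ the value $r\lor(f_{n+2}\to(f_n\lor f_{n+1}\lor m))$. Put

$$E_{\vec n}(d)=\bigwedge_{q\in Q}\big(V(q)(d)\leftrightarrow q^{\vec n}\big).$$

By replacement of equivalents, $E_{\vec n}(d)\le[\![B_i]\!](d)\leftrightarrow b_{n_i}$. Say that $g:\mathbb N^k\to H$ *bounds* $F\in H^D$ if $E_{\vec n}(d)\land F(d)\le g(\vec n)$ for all $\vec n$ and $d$.

*Claim.* If $g$ bounds $F$, then $[\mathsf P]F$ is bounded by the map sending $\vec n$ to the meet of $g$ over the $\mathsf P$-successors of $\vec n$.

We argue by induction on $\mathsf P$. Let $\mathsf P$ be an assignment taking $\vec n$ to $\vec n^+$. We have $[\![\mathrm{Pass}]\!](d)\land R(d,e)\le V(q)(d)\leftrightarrow V(q')(e)$ for each $q$. So replacement of equivalents and (1) give

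$$E_{\vec n}(d)\land[\![\mathrm{Pass}]\!](d)\land R(d,e)\land[\![\mathrm{Upd}_{\mathsf P}]\!](e)\le E_{\vec n^+}(e).$$

Meet with $F(e)$ and take the join over $e$.

For a test that fails at $\vec n$, the required bound is $\top$. For one that succeeds, $E_{\vec n}(d)$ lies below the guard $f_{i,0}\leftrightarrow f_{j,0}$. Composition and choice are immediate. Iteration follows because $[\mathsf P^*]F\le[\mathsf P]^lF$ for all $l$. This proves the claim.

By the claim, $[\![[\mathsf{game}]K]\!]$ is bounded by the constant $\bigwedge_{s,i}K_{s,i}$.

Now take $c$ from Lemma 4.2, with $c(n)=\top$ for $n\notin T$. Let $F(d)=\bigwedge_{\vec n}(E_{\vec n}(d)\to c(n_1))$, the largest element bounded by $\vec n\mapsto c(n_1)$. Then $[\![B_2]\!]\to F$ is bounded by $b_{n_2}\to c(n_1)$. By the claim, $[\![r]\!]\lor[\mathsf{child}]([\![B_2]\!]\to F)$ is bounded by

$$r\lor\bigwedge_{n_1\lhd t'}\big(p_{s_{t'}}\to c(t')\big)=c(n_1).$$

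So $F$ is a prefixed point of the operator defining $M$, and $[\![M]\!]\le F$.

Finally $[\![\mathrm{Init}]\!](d_0)=E_{\vec0}(d_0)$. Hence at $d_0$ the antecedent of $A_T$ lies below $c(\epsilon)\land\bigwedge K_{s,i}$. If II has no winning strategy, Lemma 4.2 puts this below $a_\varnothing=b_0=[\![B_0]\!](d_0)$. ∎

*Proof of Proposition 5.3.* Let $\tau$ be winning for II. Take $H=\mathrm{Up}(S_\tau\times\Lambda)$ and the state frame, with $R$ two-valued. Set

$$f_n=S_\tau\times F_n,\qquad r=S_\tau\times(\Lambda\setminus\{o\}),\qquad m=\bigcup_n\big((S_\tau\times\{z_n\})\cup(b_n^\tau\times\{z'_n\})\big).$$

These satisfy (1), and we have the following facts.

- $\mathrm{Pass}$ has value $\top$ everywhere. So does $\mathrm{Upd}_{\mathsf P}$ at $(\vec n^+,\vec n)$, when $\mathsf P$ takes $\vec n$ to $\vec n^+$.
- If $n\ne n'$, then $(f_n\leftrightarrow f_{n'})\le r$, as $F_n\ne F_{n'}$.
- By (2), the value of $B_i$ at $(\vec n,\vec n')$ is $r\cup(b^\tau_{n_i}\times\{o\})$.

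Say that $F\in H^D$ *holds on* a set $Z$ of states if $F\ge r$ everywhere, and $F(\vec n,\vec n')=\top$ whenever $\vec n\in Z$. In that case $[\mathsf P]F$ holds on $[\mathsf P]Z$, by induction on $\mathsf P$. Assignments and tests use the first two facts, and composition and choice are immediate.

For iteration, put $Z^*=[\mathsf P^*]Z$, and let $G$ be the least element holding on $Z^*$. Since $Z^*\subseteq Z\cap[\mathsf P]Z^*$, the element $F\land[\mathsf P]G$ holds on $Z^*$. So it lies above $G$, and $G\le[\mathsf P^*]F$ by coinduction.

The clauses hold in $\mathrm{Up}(S_\tau)$. By the third fact, $K$ therefore holds on the outputs of $\mathsf{game}$, and $[\mathsf{game}]K$ has value $\top$.

The tree $T_\tau=\{t\in T:s_t\in S_\tau\}$ has no infinite branch, since $\tau$ is winning. We show by induction on it that $M$ holds on $\{\vec n:n_1=t\}$ for each $t\in T_\tau$. Certainly $[\![M]\!]\ge r$. Consider a $\mathsf{child}$-successor of such a state, with first register $t'$. If $t'\in T_\tau$, then $M$ has value $\top$ there by induction. Otherwise $p^\tau_{s_{t'}}=\varnothing$, so $B_2$ has value $r$. In both cases $B_2\to M$ has value $\top$, and the induction step follows.

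So at $(\vec0,\vec0)$ the antecedent of $A_T$ has value $\top$, whereas $B_0$ fails at the world $(\varnothing,o)$. ∎

## E Appendix for Section 6

*Proof of Proposition 6.2.* For each node of the $\infty$-proof, each $w\in W$ and each map $\iota$ from labels to $D$, introduce an unknown continuous function $h(\vec v)$ with values in $U$. It has one argument for each left formula.

Write $h_0,h_1$ for the unknowns at the premisses, with superscripts marking changes to $w$ or $\iota$. Write $v$ for the argument of the principal formula. We require $h(\vec v)$ to equal the following.

| | Left rule | Right rule |
|---|---|---|
| $\land$ | $h_0(\vec v,\mathrm{pr}_iv)$ | $\langle h_0(\vec v),h_1(\vec v)\rangle$ |
| $\lor$ | $\bigcup_{i\in\mathrm{pr}_0v\cap\{0,1\}}h_i(\vec v,\mathrm{pr}_1v)$ | $\langle i,h_0(\vec v)\rangle$ |
| $\to$ | $h_1(\vec v,\ v\cdot w\cdot h_0(\vec v))$ | $\lambda w'.\lambda v'.h_0^{w'}(\vec v,v')$ |
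| $\Box$ | $h_0(\vec v,\ v\cdot\iota y)$ | $\lambda e.h_0^{\iota[y:=e]}(\vec v)$ |
| $\Diamond$ | $\bigcup_{e\in\mathrm{pr}_0v\cap D}h_0^{\iota[y:=e]}(\vec v,\mathrm{pr}_1v)$ | $\langle\iota y,h_0(\vec v)\rangle$ |
| $\sigma$ | $h_0(\vec v,v)$ | $h_0(\vec v)$ |

Cut gives $h_1(\vec v,h_0(\vec v))$, and $\mathsf{asm}$ gives $h_0(\vec v,g_G)$. Initial sequents give $v$ for an atom and $\varnothing$ for $\bot$. Weakening drops an argument, contraction repeats one, and $\mathsf{tr}$ changes nothing.

These equations are monotone in the unknowns, and families of continuous functions form a complete lattice. So they have a solution. Let $u$ be its value at the root, for $w_0$ and the constant map $d_0$. It depends neither on $R$ nor on the atoms.

Suppose that $u$ fails to realise $A$ in a structure as in the statement. We build a branch, maintaining a world $w\ge w_0$, a map $\iota$ satisfying $\mathbf R$ with $\iota x_0=d_0$, an annotation as in the first part of the proof of Theorem 3.1, and arguments $\vec v$. The invariant is that $\vec v$ realise the left formulas at $w$, while $h(\vec v)$ does not realise the RHS. It excludes initial sequents, and passes to a premiss as follows.

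- For cut and $\to$ on the left, take the first premiss if $h_0(\vec v)$ fails to realise its RHS, and the second otherwise.
- For $\lor$ and $\Diamond$ on the left, follow the first component of $v$.
- For $\land$, $\to$ and $\Box$ on the right, take a conjunct, a pair $w',v'$, or a successor $e$ that witnesses the failure. Realisers of left formulas persist to $w'\ge w$.
- For $\mu$ on the left and $\nu$ on the right, lower the annotation using (3). Here joins and meets are unions and intersections.
- The other rules preserve the invariant directly.

The branch is infinite. For $\mu\mathsf{IK}$ it is not progressing, by Lemma B.1. For $\mathsf{IGL}$, the map $\iota$ never changes on labels of $\mathbf R$, so progress would give an infinite $R$-path. Both cases contradict the definition of an $\infty$-proof. ∎

*Proof of Theorem 6.3.* Let $\zeta$ range over the plays lost by I, and call an object *uniform* if it does not depend on $\zeta$. It suffices to find a uniform $u\in a^\zeta_\varnothing$. Indeed, let I play $i$ at $s$ if $u\cap\{s0,s1\}=\{si\}$, and $0$ if there is no such $i$. No play following this strategy is rejected by $u$, so none is lost.

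Define continuous maps

$$J_{s,i}(u_0,u_1)=\{si\}\cup\{s'\in u_0:si0\sqsubseteq s'\}\cup\{s'\in u_1:si1\sqsubseteq s'\}.$$

They have the following property.

$(\dagger)$ If $u_j\in a^\zeta_{sij}$ whenever $sij\sqsubset\zeta$, then $J_{s,i}(u_0,u_1)\in a^\zeta_s$.

To see this, we may assume $s\sqsubset\zeta$. If $si\not\sqsubset\zeta$, then $s$ itself witnesses rejection. Otherwise $sij\sqsubset\zeta$ for some $j$, and $J_{s,i}(u_0,u_1)$ agrees with $u_j$ on the extensions of $sij$.

**The case of $\mathsf{IGL}$.** Take $W=\{o\}$ and $D=T\cup\{*\}$. Let $dRt$ iff $t\in T(\zeta)$ and $d$ is $*$ or a proper ancestor of $t$. This relation is transitive, and it has no infinite path because $\zeta$ is lost. Interpret $p_s,a_s$ by $p_s^\zeta,a_s^\zeta$. Interpret $l_t$ by $U$ at $t$, and by $\varnothing$ elsewhere.

At $*$ the assumptions have uniform realisers:

- $K_{s,i}$ has $\lambda w.\lambda v.J_{s,i}(\mathrm{pr}_0v\cdot o\cdot\varnothing,\ \mathrm{pr}_1v\cdot o\cdot\varnothing)$, by $(\dagger)$;
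- $\Diamond l_\epsilon$ has $\langle\epsilon,\varnothing\rangle$;
- $p_{s_{t'}}\to\Box(l_t\to\Diamond l_{t'})$ has $\lambda w.\lambda v.\lambda d.\lambda w'.\lambda v'.\langle t',\varnothing\rangle$.

Proposition 6.2 now provides $u$.

**The case of $\mu\mathsf{IK}$.** Take $W=\Lambda$ and the state frame, with the following sets of realisers:

- $f_n$ is $U$ on $F_n$, and $\varnothing$ elsewhere;
- $r$ is $\varnothing$ at $o$, and $U$ elsewhere;
- $m$ is $\varnothing$ at $o$, $U$ at each $z_n$, and $b_n^\zeta$ at $z'_n$.

We repeat the proof of Proposition 5.3, keeping track of realisers.

*Registers.* The conjuncts of $\mathrm{Pass}$ are realised everywhere by $\lambda w.\lambda v.\lambda e.v$ and $\lambda w.\lambda v.\mathrm{pr}_1v$.

Let $\mathsf P$ be an assignment taking $\vec n$ to $\vec n^+$. At $(\vec n^+,\vec n)$, the conjuncts of $\mathrm{Upd}_{\mathsf P}$ are realised by identities, except possibly one of the form $f_{n+3}\leftrightarrow(f_{n+2}\to(f_n\lor f_{n+1}))$. Let $j_n(w)$ be $\langle0,\varnothing\rangle$ if $w\in F_n$, and $\langle1,\varnothing\rangle$ otherwise. The forward implication is realised by $\lambda w.\lambda v.\lambda w'.\lambda v'.j_n(w')$. The converse is realised by $\lambda w.\lambda v.\varnothing$, since by (2) its antecedent has no realiser outside $F_{n+3}$.

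If $n_i\ne n_j$, then some world lies in just one of $F_{n_i},F_{n_j}$. So the guard $f_{i,0}\leftrightarrow f_{j,0}$ has no realiser at $o$.

*Memory.* At every $w\ne o$, the element $\langle0,\varnothing\rangle$ realises each $B_i$, and also $M$. Define uniform continuous maps

$$\mathrm{enc}_n(u)=\langle1,\lambda w.\lambda v.e_w\rangle,\qquad\mathrm{dec}_n(v)=\mathrm{pr}_1(\mathrm{pr}_1v\cdot z'_n\cdot\varnothing),$$

where $e_w=\langle0,j_n(w)\rangle$ if $w\in F_n\cup F_{n+1}$, and $e_w=\langle1,u\rangle$ otherwise. Suppose $n_i=n$. By (2), $\mathrm{enc}_n$ sends $b_n^\zeta$ to realisers of $B_i$ at $o$, and $\mathrm{dec}_n$ sends realisers of $B_i$ at $o$ into $b_n^\zeta$.

*Programs.* A *family* is a map $\phi:\Lambda\times\mathbb N^k\to U$. Let $F:\Lambda\times D\to\mathcal P(U)$ be increasing in $w$. Say that $\phi$ *realises $F$ on $Z$* if $\phi(w,\vec n)\in F(w,(\vec n,\vec n'))$ for all $\vec n'$, whenever $w\ne o$ or $\vec n\in Z$.

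We claim that each program $\mathsf P$ has a uniform monotone operator $\widehat{\mathsf P}$ on families such that, if $\phi$ realises $F$ on $Z$, then $\widehat{\mathsf P}\phi$ realises $[\mathsf P]F$ on $[\mathsf P]Z$.

- For an assignment, let $(\widehat{\mathsf P}\phi)(w,\vec n)=\langle\mathrm{pass},\langle(\vec n^+,\vec n),\langle\mathrm{upd},\phi(w,\vec n^+)\rangle\rangle\rangle$, where $\mathrm{pass}$ and $\mathrm{upd}$ are the realisers above.
- For a test, take $\lambda w'.\lambda v.\phi(w',\vec n)$. This is correct for $w'\ne o$. For $w'=o$, either the test succeeds and $\vec n\in Z$, or the guard has no realiser.
- For composition, compose the operators. For choice, pair them pointwise.
- For iteration, take the least solution $\psi$ of $\psi=\langle\phi,\widehat{\mathsf P}\psi\rangle$. Let $G$ be the least increasing map that $\psi$ realises on $Z^*=[\mathsf P^*]Z$. By the induction hypothesis and the equation, $\psi$ also realises $F\land[\mathsf P]G$ on $Z^*$. So $G\subseteq F\land[\mathsf P]G$, and $G\subseteq[\mathsf P^*]F$ by coinduction.

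*The clauses.* Let $\phi(w,\vec n)=\lambda w'.\lambda v.e$, where $e=\langle0,\varnothing\rangle$ unless $w'=o$ and $(n_1,\dots,n_5)$ codes a clause $K_{s,i}$. In that case let

$$e=\mathrm{enc}_{n_5}\Big(J_{s,i}\big(\mathrm{dec}_{n_2}(\mathrm{pr}_0v\cdot o\cdot\mathrm{enc}_{n_1}(\varnothing)),\ \mathrm{dec}_{n_4}(\mathrm{pr}_1v\cdot o\cdot\mathrm{enc}_{n_3}(\varnothing))\big)\Big).$$

By $(\dagger)$, $\phi$ realises $K$ on the outputs of $\mathsf{game}$. So $\widehat{\mathsf{game}}\,\phi$ uniformly realises $[\mathsf{game}]K$ on all states.

*The least fixed point.* For a family $\psi$, put $\psi'(w,\vec n)=\lambda w'.\lambda v.\psi(w',\vec n)$. Take a solution, necessarily uniform, of the monotone equations

$$\psi(w,\vec n)=\langle0,\varnothing\rangle\quad(w\ne o),\qquad\psi(o,\vec n)=\langle1,(\widehat{\mathsf{child}}\,\psi')(o,\vec n)\rangle.$$

The tree $T(\zeta)$ has no infinite branch. We show by induction on it that $\psi$ realises $M$ on $\{\vec n:n_1=t\}$ for each $t\in T(\zeta)$. Consider a $\mathsf{child}$-successor of such a state, with first register $t'$. Either $t'\in T(\zeta)$ and the induction hypothesis applies, or $p^\zeta_{s_{t'}}=\varnothing$ and $B_2$ has no realiser at $o$. So $\psi'$ realises $B_2\to M$ on the set of these successors, and the claim for $\mathsf{child}$ completes the step.

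Finally, $\mathrm{Init}$ is realised by identities at $(\vec0,\vec0)$. So the antecedent of $A_T$ has a uniform realiser $g$ at $(o,(\vec0,\vec0))$. Proposition 6.2 gives a uniform realiser $v$ of $A_T$ there. Then $u=\mathrm{dec}_0(v\cdot o\cdot g)$ is uniform and lies in $b_0^\zeta=a_\varnothing^\zeta$, as required. ∎
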